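\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\calO}{\mathcal O}
\newcommand{\calD}{\mathcal D}
\newcommand{\calH}{\mathcal H}
\newcommand{\et}{\mathrm{et}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\title{Conic bundles over elliptic curves via division points}
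\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two theorems of Berg and Nakahara on conic bundles over elliptic curves of positive rank. For the insufficiency of the \'etale Brauer--Manin obstruction, an explicit surface lets us replace large Galois image by an Eisenstein argument at one prime. For the distribution of rational points, Sylow's theorems replace the classification of Galois images, and three of the four original hypotheses disappear.
\end{abstract}

\maketitle

\section{Introduction}

Berg and Nakahara \cite{BN} proved two theorems about a conic bundle $\phi\colon X\to E$ whose base is an elliptic curve of positive rank. The first says that $X$ can violate the Hasse principle with no \'etale Brauer--Manin obstruction. The second says that, under hypotheses on $E/\Q$ and $\phi$, the set $\phi(X(\Q))$ contains no coset of a finite index subgroup of $E(\Q)$. Both proofs require detailed knowledge of the Galois action on the torsion of $E$. Our aim is to prove both theorems without it. In each case it turns out to be enough to compare suitably chosen division points of a single point with a single quadratic field.

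\subsection*{Insufficiency of the obstruction}
Colliot-Th\'el\`ene, P\'al and Skorobogatov \cite[\S5]{CTPS} found a conic bundle over an elliptic curve with one rational point for which the \'etale Brauer--Manin obstruction is insufficient. Berg and Nakahara reached positive rank by using two real places at which the rational points of $E$ are not simultaneously dense. The following is an explicit form of their result \cite[Theorem 1.1]{BN}.

\begin{thm}\label{thm:1}
Let $k=\Q(\sqrt5)$, let $E$ be the curve $y^2=x^3+6$, and let $X\to E$ be the conic bundle
\[ u^2+v^2=y(1-5y)\,w^2. \]
Then $E(k)$ has positive rank, $X(k)=\emptyset$, and $X(\A_k)^{\et,\Br}\ne\emptyset$.
\end{thm}

We keep the two real places of \cite{BN}, as well as the deformation along a real arc and the shape of equation in \cite[\S3.1]{CTPS}. The earlier proofs compute the Brauer group of every \'etale cover. For this they need the preimage of a point under every isogeny to be irreducible \cite[Theorem 4.1]{CTPS}, which is obtained from a Serre curve and the cohomology of subgroups of $\GL_2(\Z/n\Z)$. Our surface is defined over $\Q$ (it is pulled back from $\PP^1$ by $y$, where that of \cite{BN} is pulled back by $x$). The same arc therefore serves at both real places, and we only need to know that $\sqrt5$ does not lie in the field of one point on each lift of the arc. For related uses of base change to remove a Brauer--Manin obstruction, see \cite{BCS} and its references.

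\subsection*{Distribution of rational points}
A fiber of a conic bundle is \emph{non-split} if it consists of two conjugate lines.

\begin{thm}\label{thm:2}
Let $E/\Q$ be an elliptic curve of positive rank such that $E'(\Q)$ is torsion free for every $\Q$-isogenous curve $E'$. Let $\phi\colon X\to E$ be a conic bundle with a non-split fiber above a point of $E(\Q)$. Then $\phi(X(\Q))$ contains no coset of a finite index subgroup of $E(\Q)$.
\end{thm}

This contains \cite[Theorem 1.2]{BN}, whose precise form is \cite[Theorem 3.5]{BN}. That result concerns Ch\^atelet bundles $u^2-av^2=f(x)w^2$ and has four hypotheses. We retain only the first. The others ask for surjectivity of the mod $\ell$ representations with at most one odd exception, for disjointness of two division fields, and for $\sqrt a$ to lie in neither $\Q(E[2])$ nor $\Q(\sqrt{-3})$. Bhakta, Loughran, Rydin Myerson and Nakahara \cite{BLRN} later proved density zero statements along the multiples of a point, by a sieve. When the fiber splits over a real quadratic field they need a further condition on an elliptic divisibility sequence, so their results do not contain that of \cite{BN}.

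\subsection*{Reductions of points on elliptic curves}
The longest part of \cite{BN} is a case analysis of Galois images and of intersections of division fields. Its goal is to find primes $p$, inert in $\Q(\sqrt a)$, with $\#E(\F_p)$ prime to $n$. We ask instead that \emph{one point} have order prime to $n$. This suffices for Theorem~\ref{thm:2}, and it allows the primes dividing $n$ to be treated separately.

\begin{thm}\label{thm:3}
Let $E/\Q$ be an elliptic curve and $n\ge1$ an integer with $E'(\Q)[n]=0$ for every $\Q$-isogenous curve $E'$. Let $R\in E(\Q)$ and let $K$ be a quadratic field. Then there are infinitely many primes $p$, inert in $K$, such that $R\bmod p$ has order prime to $n$.
\end{thm}

The change of question is more than a convenience. The auxiliary result \cite[Theorem 1.3]{BN} on $\#E(\F_p)$ fails in one configuration allowed by its hypotheses (Remark~\ref{rmk}), and Theorem~\ref{thm:3} covers that configuration too. The passage from fixed division points to orders of reductions is taken from Jones and Rouse \cite[proof of Theorem 3.2]{JR}; see also Pink \cite{Pink}. What we add is the construction of a suitable Galois element acting nontrivially on $K$. It uses neither an open image theorem nor a classification of subgroups of $\GL_2(\F_\ell)$.

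We prove Theorem~\ref{thm:1} in \S\ref{sec:BM}. In \S\ref{sec:dist} we deduce Theorem~\ref{thm:2} from Theorem~\ref{thm:3}, which is proved in \S\ref{sec:div}. No result of \cite{BN} is used.

\section{Insufficiency of the \'etale Brauer--Manin obstruction}\label{sec:BM}

A \emph{conic bundle} over $E$ is a flat morphism to $E$ from a smooth projective surface, whose geometric fibers are reduced plane conics. Besides residues and purity for the Brauer group of a curve, we use two standard facts in characteristic zero. For a smooth conic $C$ over a field $F$, the map $\Br F\to\Br C$ is onto \cite[Lemma 2.1]{CTPS}. Every torsor over a conic bundle, under a finite group scheme over the ground field, is pulled back from the base \cite[Proposition 2.3]{CTPS}.

In this section $k$, $E$ and $X$ are as in Theorem~\ref{thm:1}, and $f=y(1-5y)$. To be precise, $X$ is the pullback of the conic bundle $u^2+v^2=fw^2$ over $\PP^1_y$, completed at infinity by using the coordinate $yw$ in place of $w$. It is smooth because $y\colon E\to\PP^1$ is \'etale above $0$ and $1/5$. Its singular fibers lie above the zeros of $f$, and its fiber above the origin $\calO$ is $u^2+v^2+5w^2=0$. We also use the classical fact that $E(\Q)=\{\calO\}$; see \cite{Cas}, the case $D=-6$.

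\subsection{Division points at a supersingular prime}
Let $A\in E(\Qbar\cap\R)$ be the real point with $y(A)=1/5$. The next lemma is a form of the familiar fact that iterates of Eisenstein polynomials are Eisenstein; compare \cite{JL}.

\begin{lem}\label{lem:ram}
If $A'\in E(\Qbar)$ and $NA'=A$ for some $N\ge1$, then $\sqrt5\notin\Q(A')$.
\end{lem}

\begin{proof}
Embed $\Qbar$ in $\Qbar_5$, with $\ord_5(5)=1$. We show that $\Q_5(A')/\Q_5$ has odd ramification index. Write $N=5^jm$ with $5\nmid m$, and put $S=mA'$. As $E$ has good reduction at $5$, the extension $\Q_5(A')/\Q_5(S)$ is unramified.

We have $\ord_5y(A)=-1$ and $\ord_5x(A)=-2/3$. Thus $A$ lies in the formal group, and the parameter $t=-x/y$ satisfies $\ord_5t(A)=1/3$. Since $\#E(\F_5)=6$, the reduction is supersingular. Hence $5^jS=A$ forces $S$ to lie in the formal group, and
\[ [5](t)=5g(t)+t^{25}h(t),\qquad g\in\Z_5[[t]],\quad h\in\Z_5[[t]]^\times. \]
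So $\ord_5[5](t)=25\ord_5t$ whenever the left side is less than $1$. By induction, $\ord_5t(S)=1/(3\cdot25^j)$. But $[\Q_5(S):\Q_5]\le3\cdot25^j$, so the ramification index is exactly $3\cdot25^j$.
\end{proof}

\subsection{The conic bundle over $\Q(\sqrt5)$}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
\emph{Rational points.} The point $(-1,\sqrt5)\in E(k)$ corresponds to $(-5,25)$ on the twist $y^2=x^3+750$. The double of the latter has $x$-coordinate $49/4$, so it has infinite order by the Nagell--Lutz theorem.

Let $P\in E(k)$ be different from $\calO$. As $E(\Q)=\{\calO\}$, the Galois conjugate of $P$ is $-P$. Also $y(P)\ne0$, since $x^3+6$ has no root in $k$. Therefore $y(P)$, and with it $f(P)$, is negative at one real place of $k$. The fiber above $P$ has no point at that place. The fiber above $\calO$ has no real point either, so $X(k)=\emptyset$.

\emph{An adelic point and its lifts.} Over $k$ the fiber above $\calO$ is isomorphic to $u^2+v^2+w^2=0$. Since $2$ is inert in $k$, it has a point $M_\nu$ at every finite place $\nu$. Let $\gamma$ be the arc in the circle $E(\R)$ that starts at $\calO$ and along which $y$ decreases from $+\infty$ to $1/10$. The only zero of $f$ on $\gamma$ is $A$. As $f>0$ at the end of $\gamma$, there is a point of $X(\R)$ above that end. Take this point as $M_\nu$ at both real places.

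For $N\ge1$, let $\phi_N\colon X_N\to E_k$ be the pullback of $X_k$ under multiplication by $N$. Let $\gamma_N\subset E(\R)$ be the lift of $\gamma$ that starts at $\calO$, and let $A_N\in\gamma_N$ be the lift of $A$. Lift $\{M_\nu\}$ to the point $\{M'_\nu\}\in X_N(\A_k)$ that lies above $\calO$ at the finite places and above the end of $\gamma_N$ at the real places.

\emph{The point $\{M'_\nu\}$ is orthogonal to $\Br X_N$.} By Lemma~\ref{lem:ram}, $k\otimes_\Q\Q(A_N)$ is a field. So the real point $A_N$ determines the \emph{same} closed point $D$ of $E_k$ for both embeddings $k\to\R$.

Let $\alpha\in\Br X_N$. On the generic fiber, $\alpha=\phi_N^*\beta$ for some $\beta\in\Br k(E)$. The residue of $\beta$ at a closed point with integral fiber vanishes in the function field of that fiber. It is therefore zero when the fiber is smooth. At $D$ the fiber is $u^2+v^2=0$, and the residue is either zero or the class of $-1$. The latter is the residue at $D$ of the quaternion algebra $(-1,f\circ[N])$, which $\phi_N^*$ kills. Adding this algebra to $\beta$ if necessary, we may assume that $\beta$ is unramified at $D$.

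Thus $\beta\in\Br U$, where $U\subset E_k$ is the complement of the zeros of $f\circ[N]$ other than $D$, and $\alpha=\phi_N^*\beta$ above $U$. At each real place $\nu$ the arc $\gamma_N$ lies in $U(k_\nu)$, so $\inv_\nu\beta$ is constant along it. By global reciprocity,
\[ \sum_\nu\inv_\nu\alpha(M'_\nu)=\sum_\nu\inv_\nu\beta(\calO)=0. \]

\emph{\'Etale covers.} A torsor $Y\to X_k$ under a finite $k$-group scheme is pulled back from a torsor $C\to E_k$. After twisting both by the class of the fiber $C_\calO$, we may assume that $C$ has a $k$-point above $\calO$. The component of $C$ through this point is an elliptic curve, mapping to $E_k$ by an isogeny of some degree $N$. Multiplication by $N$ factors through this isogeny, so $X_N\to X_k$ factors through $Y$. The image of $\{M'_\nu\}$ is then a point of $Y(\A_k)^{\Br}$ lifting $\{M_\nu\}$. Hence $\{M_\nu\}\in X(\A_k)^{\et,\Br}$.
\end{proof}

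\section{Distribution of rational points}\label{sec:dist}

Theorem~\ref{thm:3} provides an inert prime $p$ at which a given coset accumulates at the point below the non-split fiber. As in \cite[\S3]{BN}, the formal group then controls the parity of a valuation.

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Let the fiber above $P\in E(\Q)$ be non-split. Diagonalizing over the local ring at $P$, we can write $X$ near $P$ as
\[ u^2-gv^2=fw^2, \]
where $g$ is regular at $P$ and $a=g(P)$ is not a square in $\Q$. As $X$ is smooth, $f$ has a simple zero at $P$. Fix an integral short Weierstrass equation for $E$, with discriminant $\Delta$, and put $t=-x/y$.

Let $Q+\calH$ be a coset of a subgroup of index $n$. It is infinite, so we may assume that $Q\ne P$. Then $R=Q-P$ has infinite order. By Theorem~\ref{thm:3} there is a prime $p\nmid2n\Delta$, inert in $\Q(\sqrt a)$, modulo which $R$ has order prime to $n$. Choose a positive multiple $m$ of this order with $m\equiv1\pmod n$. For each $j\ge0$ choose $s_j$ prime to $p$ with $s_jp^j\equiv1\pmod n$, and set $S_j=s_jp^jmR$. Then
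\[ P+S_j=Q+(s_jp^jm-1)R\in Q+\calH. \]

The point $mR$ lies in the formal group at $p$, and the formal logarithm \cite[Theorem IV.6.4]{Sil} gives $\ord_pt(S_j)=j+\ord_pt(mR)$. In particular $S_j\to\calO$ in $E(\Q_p)$. The function $S\mapsto f(P+S)/t(S)$ is regular and nonzero at $\calO$. Hence there is an integer $c$ such that, for all large $j$,
\[ \ord_pf(P+S_j)=j+c\qquad\text{and}\qquad g(P+S_j)\in a\,\Q_p^{\times2}. \]
Norms from the unramified quadratic extension $\Q_p(\sqrt a)$ have even valuation. So when $j$ is large and $j+c$ is odd, the fiber above $P+S_j$ has no $\Q_p$-point.
\end{proof}

\section{Division points on elliptic curves}\label{sec:div}

Let $E$, $n$, $R$ and $K$ be as in Theorem~\ref{thm:3}. Put $G=\Gal(\Qbar/\Q)$ and $G_K=\Gal(\Qbar/K)$, and let $\ell$ denote a prime dividing $n$. The $G$-module $E[\ell]$ has no trivial composition factor, since such a factor would give a rational point of order $\ell$ on $E$ or on a quotient of $E$.

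Consider the set
\[ \calD_\ell=\{(R_j)_{j\ge0} : R_j\in E(\Qbar),\ R_0=R,\ \ell R_{j+1}=R_j\}. \]
It is a torsor under the Tate module $T_\ell$, and $G$ acts on it by affine maps. Let $\Gamma_\ell\subset T_\ell\rtimes\GL(T_\ell)$ be the image of $G$. Two facts are immediate.
\begin{enumerate}
\item[(a)] The kernel of $\Gamma_\ell\to\GL(E[\ell])$ is a pro-$\ell$ group. So for a prime $r\ne\ell$, the Sylow $r$-subgroups of $\Gamma_\ell$ embed in $\GL(E[\ell])$.
\item[(b)] If $g$ has no eigenvalue $1$ on $E[\ell]$, then $g-1$ is invertible on $T_\ell$, so $g$ has exactly one fixed point in $\calD_\ell$.
\end{enumerate}
We use Sylow's theorems for profinite groups. The \emph{$r$-part} of an element $g$ is its component in the pro-$r$ factor of $\overline{\langle g\rangle}$; it fixes whatever $g$ fixes.

By a \emph{Frobenius} we mean a Frobenius element $\tau\in G$ above a prime $q\nmid n$ of good reduction. By Chebotarev's theorem, every element of a finite quotient of $G$ is the image of one. On $T_\ell$ we have \cite[\S V.2]{Sil}
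\begin{equation}\label{eq:frob}
\det\tau^m=q^m,\qquad\det(1-\tau^m)=\#E(\F_{q^m})\qquad(m\ge1).
\end{equation}

\begin{lem}\label{lem:two}
If $n$ is even, then some element of $G\setminus G_K$ shares a fixed point in $\calD_2$ with a Frobenius.
\end{lem}

\begin{proof}
This is Frattini's argument. As $E(\Q)[2]=0$, some Frobenius $\tau$ acts on $E[2]$ with order $3$. By (a), its $3$-part generates a Sylow $3$-subgroup $C$ of $\Gamma_2$. By (b), $\tau$ and $C$ have the same unique fixed point $\xi$. Take $g\in G\setminus G_K$. The image of $G_K$ in $\Gamma_2$ has index at most $2$, so $C$ and $gCg^{-1}$ are Sylow subgroups of it. After multiplying $g$ by an element of $G_K$, we may therefore assume that $g$ normalizes $C$. Then $g$ fixes $\xi$.
\end{proof}

\begin{lem}\label{lem:odd}
If $\ell$ is odd, then every pro-$2$ subgroup of $\Gamma_\ell$ shares a fixed point in $\calD_\ell$ with a Frobenius.
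\end{lem}

\begin{proof}
By conjugacy it suffices to treat one Sylow $2$-subgroup. Let $H$ be the image of $G$ in $\GL(E[\ell])$.

Suppose that $-1\in H$, and take a Frobenius $\tau$ mapping to $-1$. Its $2$-part $\iota\in\Gamma_\ell$ also maps to $-1$, so $\tau$ and $\iota$ have the same unique fixed point. A Sylow $2$-subgroup containing $\iota$ centralizes $\iota$ by (a), and hence fixes this point.

Suppose that $-1\notin H$. Then $H_0=H\cap\SL(E[\ell])$ has odd order, because $-1$ is the only involution in $\SL_2(\F_\ell)$. By the Weil pairing there is $g\in H$ whose determinant $d$ generates $\F_\ell^\times$. If a Frobenius $\tau$ maps into $gH_0$, its $2$-part generates a Sylow $2$-subgroup of $\Gamma_\ell$. So by (b) it is enough to find an element of $gH_0$ with no eigenvalue $1$.

If the normal subgroup $H_0$ is an $\ell$-group, it acts trivially on the composition factors of $E[\ell]$. These are nontrivial and $H=\langle g\rangle H_0$, so $g$ has no eigenvalue $1$. Otherwise $H_0$ contains an element $s$ of prime order $r\ne2,\ell$. Then $\ell>3$, as $\#\SL_2(\F_3)=24$, and so $d\ne-1$. Both eigenvalues of $s$ are primitive $r$th roots of unity, so $\sum_{i=0}^{r-1}s^i=0$. Therefore
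\[ \sum_{i=0}^{r-1}\det(1-gs^i)=\sum_{i=0}^{r-1}\bigl(1-\tr(gs^i)+d\bigr)=r(1+d)\ne0, \]
and some $gs^i$ has no eigenvalue $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Take an element of $G\setminus G_K$, chosen by Lemma~\ref{lem:two} if $n$ is even, and let $\sigma$ be its $2$-part. Then $\sigma\notin G_K$. By the two lemmas, for every $\ell\mid n$ the element $\sigma$ shares a fixed point $\xi_\ell\in\calD_\ell$ with a Frobenius $\tau_\ell$.

We first modify $\sigma$ so that it has no eigenvalue $1$ on any of the $T_\ell$. Let $m=[K(E[n]):\Q]$, and let $h_\ell\in G_K$ be the $\ell$-part of $\tau_\ell^m$. By (a), $h_\ell$ acts as $\tau_\ell^m$ on $\calD_\ell$, and trivially on $\calD_{\ell'}$ for the other primes $\ell'\mid n$. Working on $T_\ell$, put
\[ F(z)=(z-\det h_\ell)\det(z-h_\ell)=\sum_{i=0}^3c_iz^i. \]
The Cayley--Hamilton theorem and \eqref{eq:frob} give
\[ \sum_{i=0}^3c_i\det(1-\sigma h_\ell^i)=F(1)-\tr\bigl(\sigma F(h_\ell)\bigr)+\det(\sigma)F(\det h_\ell)=F(1)\ne0. \]
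So $\det(1-\sigma h_\ell^{i_\ell})\ne0$ for some $i_\ell$. The element $\omega=\sigma\prod_{\ell\mid n}h_\ell^{i_\ell}$ now lies outside $G_K$, fixes every $\xi_\ell$, and has $d_\ell:=\det(1-\omega\mid T_\ell)\ne0$ for every $\ell\mid n$.

Choose $j$ with $\ell^j\nmid d_\ell$ for all $\ell\mid n$. Let $L/\Q$ be the finite Galois extension generated by $K$ and the points of $[\ell^j]^{-1}(R)$ for $\ell\mid n$. By Chebotarev's theorem, $\omega|_L$ is the Frobenius at a prime above $p$ for infinitely many primes $p\nmid n$ of good reduction that are unramified in $L$. Such a prime $p$ is inert in $K$. Since $\omega$ fixes $\xi_\ell$, the reduction of $R$ lies in $\ell^jE(\F_p)$. Moreover $\#E(\F_p)\equiv d_\ell\not\equiv0\pmod{\ell^j}$, so the group $\ell^jE(\F_p)$ has order prime to $\ell$. As this holds for every $\ell\mid n$, the order of $R\bmod p$ is prime to $n$.
\end{proof}

\begin{remark}\label{rmk}
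In Theorem~\ref{thm:3} the order of $R$ cannot be replaced by $\#E(\F_p)$, even under the hypotheses of \cite[Theorem 1.3]{BN}. The mechanism is that of N.~Jones's obstruction to Koblitz's conjecture; see \cite{Zyw}, and \cite{CJPS,LMR} for recent work. Take
\[ n=6,\qquad K=\Q(\sqrt{57}),\qquad E\colon\ -y^2=4x^3+4x^2+4x+1. \]
The cubic is irreducible with discriminant $-16\cdot19$. So the mod $2$ representation is surjective, and the only quadratic subfield of $\Q(E[2])$ is $\Q(\sqrt{-19})$. The twist of $E$ by $-1$ has the point $(0,1)$ of order $3$. So the composition factors of $E[3]$ are the characters of $\Q(\sqrt{-1})$ and $\Q(\sqrt3)$, and $\Q(E[3])$ has odd degree over $\Q(\sqrt{-1},\sqrt3)$. It follows that $\Q(E[2])\cap\Q(E[3])=\Q$, that $K$ lies in neither $\Q(E[2])$ nor $\Q(\sqrt{-3})$, and that $E'(\Q)[6]=0$ for every $\Q$-isogenous $E'$.

Now let $p>3$ be a good prime inert in $K$. One of $-19$ and $-3$ is a nonsquare modulo $p$. In the first case the cubic has a root in $\F_p$, and $2\mid\#E(\F_p)$. In the second case one of the two characters is trivial at $p$, and $3\mid\#E(\F_p)$.
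\end{remark}

\end{document}
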